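\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large\bf Maximal Stop Mixing in Flavor--Blind GMSB Models\\[0.05in]
without the Little $A/m_H^2$ Problem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We ask how large stop mixing, and with it the lightest Higgs boson mass, can be in low--scale gauge mediation with minimal flavor violation and couplings perturbative up to the unification scale. Couplings of $H_u$ to the messengers generate $A_t$ in a flavor--blind way. They also give $\delta m_{H_u}^2\gtrsim A_t^2$, a term that has been regarded as irreducible at weak coupling. We show that the renormalization group flow cancels this term when the messengers feel a hidden gauge force whose one--loop beta function vanishes. In an $SU(4)$ model with messenger scale $3\times10^6$ GeV and a fixed hidden gauge coupling, every perturbative solution with a GUT--scale Yukawa coupling $\lambda\geq1$ has a two--loop threshold in the range $-1/4<\delta m_{H_u}^2/A_t^2<0$. Without the hidden force the ratio is $+1.5$. Electroweak symmetry breaks radiatively, and the stop mixing term in $m_h^2$ is at least 90\% of its maximum. We also show that perturbative $H_u$ couplings to $5$, $10$ and singlet messengers with no hidden force give $|A_t|/M_S<1.9$ at this scale. The model preserves gauge coupling unification, allows a sub--keV gravitino, and needs no flavor symmetry.
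\end{abstract}

\section{Introduction}

In the MSSM a Higgs boson of mass 125 GeV requires either stops near 10 TeV or nearly maximal stop mixing \cite{BGSS,review}. The second option is hard to realize in gauge mediated supersymmetry breaking (GMSB), where the trilinear term $A_t$ vanishes at the messenger scale. Superpotential couplings to the messengers can supply it \cite{CP,EIY}. Albaid and Babu \cite{AB} showed that mixing the third family with $10+\overline{10}$ messengers gives nearly maximal stop mixing at a messenger scale of $10^8$ GeV, with perturbative and unified couplings. Their mixing violates flavor, and they control it with a $U(1)$ flavor symmetry.

Later work has exposed a dilemma. Couplings of $H_u$ to pairs of messengers keep minimal flavor violation (MFV), but they generate $\delta m_{H_u}^2\supset+A_t^2$. This ``little $A/m_H^2$ problem'' was identified in Ref.~\cite{CKSZ} as universal in such models. Evans and Shih \cite{ES} corrected the soft term formulas for the case of mixing and surveyed 31 couplings. They found the Higgs couplings to be about ten times more tuned than the best squark couplings, which are not MFV. The known remedies within MFV use strong dynamics, either a strongly coupled SUSY breaking sector \cite{CKS} or tree--level $A$--terms with a large Yukawa coupling completed by Seiberg duality \cite{BEKS}.

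The closest work to ours is that of Kang, Li, Liu, Tong and Yang \cite{Kang}. They charged the messengers under a hidden $SU(N)$ and found a negative contribution to $m_{H_u}^2$ that can restore electroweak symmetry breaking (EWSB). They noted that this force can remove the Landau pole of the Yukawa coupling, and that it is conformal or asymptotically free for $N\geq2$. We adopt their coupling. In their treatment the size of the cancellation is set by choosing two couplings at the messenger scale. Fixed points have also been used to sequester the Higgs soft masses \cite{KT} and to fix the messenger couplings \cite{INY}.

Here we show that the cancellation need not be chosen. We derive an identity for $\delta m^2_{H_u}/A_t^2$ in terms of the running above the messenger scale. It shows that the $A_t^2$ term is driven to zero if the hidden gauge coupling runs slowly. We then construct a model in which this happens, and bound its soft terms for all GUT--scale Yukawa couplings $\lambda\geq1$. We obtain the nearly maximal mixing of Ref.~\cite{AB} at a messenger scale thirty times lower, and with MFV. To our knowledge this is the first weakly coupled MFV model shown to combine such mixing with a threshold $|\delta m_{H_u}^2|<A_t^2/4$ that requires no adjustment of the Yukawa coupling.

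Sec.~2 collects the soft terms and our inputs. In Sec.~3 we bound the mixing in models without a hidden force, derive the cancellation, and analyze the $SU(4)$ model. Sec.~4 treats flavor, and Sec.~5 concludes. The renormalization group equations (RGE) are given and solved in Appendix A, and the soft terms are derived in Appendix B.

\section{Essential features of Higgs--messenger couplings}

All messengers get their mass from one spurion, $W=fZ\overline\Phi\Phi$, with $f\langle Z\rangle=M(1+\theta^2\Lambda)$. Let $N$ be the messenger index, equal to 1 for each $5+\overline5$ and 3 for each $10+\overline{10}$. We measure soft terms in units of $\ell=\Lambda/16\pi^2$. The gauge mediated masses at the scale $M$ are \cite{GR}
\begin{equation}
M_a=Ng_a^2\,\ell,\qquad \tilde m_i^2=2N\sum_aC_a(i)\,g_a^4\,\ell^2 .
\label{gm}
\end{equation}

We couple $H_u$ to pairs of messengers and impose a messenger parity, so that no messenger mixes with an MSSM field. Write the anomalous dimensions as $\gamma_i=\Gamma_i/16\pi^2$, and let $a$ be the messenger contribution to $\Gamma_{H_u}$. We use
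\begin{equation}
\tau=\frac{1}{8\pi^2}\ln\frac{\mu_R}{M},\qquad y=y_t^2,
\end{equation}
where $\mu_R$ is the renormalization scale. A prime denotes $d/d\tau$. The subscripts $0$ and $X$ denote values at $M$ and at the unification scale $M_X$. In soft terms, $a$ is evaluated at $M$. The new terms are (Appendix B)
\begin{equation}
A_t=-a\ell,\quad \delta\tilde m^2_{Q_3}=-y_0a\,\ell^2,\quad
\delta\tilde m^2_{t^c}=-2y_0a\,\ell^2,\quad \delta m_{H_u}^2=\delta\,\ell^2 ,
\label{soft}
\end{equation}
with $\delta=\delta_1+\delta_2$. The two--loop part is
\begin{equation}
\delta_2=a'(0)-3y_0a ,
\label{d2}
\end{equation}
where the derivative is taken just above $M$. The ratio of this threshold to $A_t^2$ is $\delta_2/a^2$. For degenerate messengers the one--loop part is $\delta_1=-(16\pi^2/3)\,a\,(\Lambda/M)^2$, up to higher powers of $\Lambda/M$ \cite{CKSZ}.

As in Refs.~\cite{Kang,ES}, we treat $\mu$ and $B\mu$ as free parameters fixed by EWSB, and we neglect $f$ in the RGE. We also neglect the bottom and tau Yukawa couplings. Each beta function is kept at its first nonvanishing order. Our inputs at $Q=3$ TeV are the representative MSSM values
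\begin{equation}
(g_1^2,g_2^2,g_3^2)=(0.22,\,0.40,\,1.00),\qquad y=0.65 .
\end{equation}
We take $M=3\times10^6$ GeV, where these become
\begin{equation}
(g_1^2,g_2^2,g_3^2)=(0.2520,\,0.4145,\,0.7921),\qquad y_0=0.5136 .
\label{inputs}
\end{equation}
The scale $M_X\simeq2\times10^{16}$ GeV corresponds to $\tau=T=0.286$. Two combinations of gauge couplings will recur:
\begin{equation}
G=\tfrac{16}{3}g_3^2+3g_2^2+\tfrac{13}{15}g_1^2,\qquad G_L=3g_2^2+\tfrac35g_1^2 .
\end{equation}
The numbers below come from closed--form solutions of the RGE and from quadratures of the functions that appear in them.

\section{Stop mixing and the Higgs boson mass bound}

Let $M_S^2=\tilde m_{Q_3}\tilde m_{t^c}$ and $r=|A_t-\mu\cot\beta|/M_S$. The leading stop mixing correction to the Higgs mass is \cite{BGSS}
\begin{equation}
\Delta m_h^2=\frac{3m_t^4}{4\pi^2v^2}\,r^2\Big(F_1-\frac{r^2}{12}F_2\Big),\quad
F_1=\frac{t}{\sinh t},\quad F_2=\frac{3(t\cosh t-\sinh t)}{\sinh^3t},
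\end{equation}
with $t=\ln(\tilde m_{Q_3}/\tilde m_{t^c})$ and $v=174$ GeV. At fixed stop masses it is largest at $r_*^2=6F_1/F_2$. Comparing the power series of $F_1\sinh^3t$ and $F_2\sinh^3t$ term by term gives $r_*^2\geq6$. The fraction of the maximum that a model attains is
\begin{equation}
\eta=1-\left(1-r^2/r_*^2\right)^2 .
\end{equation}
Our bounds on $r$ and $\eta$ refer to large $\tan\beta$, where $r=|A_t|/M_S$ and EWSB requires $m_{H_u}^2<0$.

Running Eqs.~(\ref{gm}) and (\ref{soft}) down to $Q$ (Appendix A1) gives, in units of $\ell$,
\begin{align}
|A_t|&=0.738\,a+0.361\,N,\nonumber\\
\tilde m_{Q_3}^2&=1.762N+0.332N^2-(0.449+0.0138N)a-0.0322a^2-0.0456\,\delta,\nonumber\\
\tilde m_{t^c}^2&=1.365N+0.298N^2-(0.881+0.0276N)a-0.0644a^2-0.0796\,\delta,\nonumber\\
m_{H_u}^2&=-0.236N-0.0331N^2+(0.193-0.0413N)a-0.0966a^2+0.863\,\delta .
\label{low}
\end{align}
For $N=4$, maximal mixing needs $a$ between 5 and 6.

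\subsection{Mixing bound in models without a hidden force}

Consider $p$ pairs of $10+\overline{10}$, $q$ pairs of $5+\overline5$ and any number of singlets, with $N=3p+q\leq6$. Larger $N$ spoils perturbative unification. We allow all couplings of $H_u$ to two messengers at once.

\medskip\noindent
{\bf Result 1.} {\it With the inputs (\ref{inputs}), EWSB and the absence of a Landau pole below $M_X$ imply $r<1.87$ and $\eta<0.83$. For $N\leq3$ they imply $r<1.58$.}
\medskip

The allowed couplings are $H_uQ_mu^c_m$, $H_u\overline Q_m\overline{d^c}_m$, $H_uL_mS$ and $H_u\overline L_m\overline{e^c}_m$, where $S$ is a singlet. Their matrices have ranks at most $p$, $\min(p,q)$, $q$ and $\min(p,q)$. Counting color, the number of nonzero singular values $\lambda_j$ is thus at most
\begin{equation}
n=N+4\min(p,q),
\end{equation}
and $a=\sum_j\lambda_j^2$. The gauge term in the RGE of each $\lambda_j$ is at most $G$, and $\sum_j\lambda_j^4\geq a^2/n$. Hence
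\begin{equation}
a'\geq a\left[(1+3/n)\,a+3y-G\right],\qquad y'=y\,(a+6y-G).
\label{ineq}
\end{equation}
Each right--hand side increases with the other variable. The couplings are therefore bounded below by the solution with equality, which is found in Appendix A2. For $u=a/n\geq y_0$, that solution is finite up to $M_X$ only if
\begin{equation}
\frac{1}{(m+1)u}-\frac{y_0}{(m+1)(m+2)u^2}>J\equiv3\int_0^Te^{-\int_0^\tau G}d\tau,\qquad m=\frac n3 .
\label{pole}
\end{equation}
The left side decreases with $u$, so this bounds $a$. In each case below the limiting $u$ exceeds $y_0$, so the bound also covers $u<y_0$.

For $N\leq2$ only $H_uL_mS$ exists, and we use $a'\geq a[(1+3/N)a-G_L]$ instead. This gives $a<[(1+3/N)J_L]^{-1}$, where $J_L=\int_0^Te^{-\int_0^\tau G_L}d\tau$ equals $0.231$ for $N=1$ and $0.229$ for $N=2$.

Finally, $m_{H_u}^2<0$ bounds $\delta$ from above through Eq.~(\ref{low}). Both stop masses decrease with $\delta$, and at the largest allowed $\delta$ they decrease with $a$. So $r$ is largest when $a$ and $\delta$ take their limiting values. Table 1 lists the outcome, and $r_*^2\geq6$ gives the bound on $\eta$. This establishes Result 1.

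\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
$N$&1&2&3&4&5&6\\\hline
largest $n$&1&2&3&8&9&10\\
$J$&0.439&0.426&0.412&0.396&0.379&0.359\\
$a<$&1.09&1.75&3.03&4.41&4.80&5.25\\
$r<$&1.21&1.21&1.58&1.87&1.69&1.60\\\hline
\end{tabular}
\caption{Bounds for Higgs--messenger couplings without a hidden force.}
\end{table}

\subsection{Cancellation of the $A_t^2$ term by the flow}

Now let $N$ copies of $5+\overline5$, together with singlet pairs $S+\overline S$, form fundamentals and antifundamentals of a hidden $SU(N)$. The coupling is $\lambda H_uL_m\overline S$ \cite{Kang}. Put $x=\lambda^2$, $z=g_h^2$ and $C=(N^2-1)/2N$. Then $a=Nx$ and
\begin{equation}
x'=x\left[(N+3)x-k\right],\qquad k=4Cz+G_L-3y .
\label{xrge}
\end{equation}
Eq.~(\ref{d2}) becomes
\begin{equation}
\delta_2=a\left[(N+3)x_0-4Cz_0-G_{L0}\right],
\label{d2N}
\end{equation}
in agreement with Ref.~\cite{Kang}. The piece $aNx_0=a^2$ is the $A_t^2$ term. If $x_0$ and $z_0$ are regarded as independent, a small $\delta_2$ looks like an accident.

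They are, however, related by the running. With $K(\tau)=\int_0^\tau k$, Eq.~(\ref{xrge}) integrates to
\begin{equation}
\frac{e^{-K(\tau)}}{x(\tau)}=\frac1{x_0}-(N+3)\int_0^\tau e^{-K}d\tau' .
\label{bern}
\end{equation}
Set $\tau=T$, multiply by $k_0$, and use
$$k_0\int_0^Te^{-K}d\tau=1-e^{-K(T)}-\int_0^T(k-k_0)e^{-K}d\tau .$$
Eliminating $k_0/x_0$ from Eq.~(\ref{d2N}) then gives
\begin{equation}
\frac{\delta_2}{a^2}=\frac{N+3}{N}\left[e^{-K(T)}\Big(1-\frac{k_0}{(N+3)x_X}\Big)+\int_0^T(k-k_0)\,e^{-K}d\tau\right]-\frac{3y_0}{a}.
\label{identity}
\end{equation}
This holds for any running of $z$ and $y$.

Without a hidden force $k$ is small, the square bracket is of order one, and the little $A/m_H^2$ problem appears. With a hidden force the first term, which contains the GUT--scale coupling, is exponentially suppressed. The second term is present only to the extent that $k$ runs. The last term contributes $-3y_0|A_t|\ell$ to $m_{H_u}^2$, which is linear in $A_t$.

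The hidden coupling must therefore run slowly. To see this in closed form, drop the MSSM couplings and let $z'=bz^2$, where $b=n_f-3N$ for $n_f$ flavors. For $4C+b>0$ the ratio $x/z$ has an infrared fixed point of the Pendleton--Ross type \cite{PR} at $(4C+b)/(N+3)$. There
\begin{equation}
\frac{\delta_2}{a^2}=\frac{(N+3)\,b}{N\,(4C+b)},
\end{equation}
which vanishes only for $b=0$.

The minimal content, $n_f=6$, gives $-2.6$ for $N=3$ and $-7$ for $N=4$. For $N=2$ it has $b=0$. In that case, however, Eq.~(\ref{low}) puts maximal mixing at $a\simeq3$, where the last term of Eq.~(\ref{identity}) is still about $-0.5$. This suggests taking $N$ larger and adding singlet flavors until $b=0$.

\subsection{The $SU(4)$ messenger model}

The messengers transform under $SU(5)\times SU(4)$ as
\begin{equation}
\overline\Phi=(\overline5,4),\quad \Phi=(5,\overline4),\quad S_i=(1,4),\quad \overline S_i=(1,\overline4),\qquad i=1,\dots,7,
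\end{equation}
and the superpotential is
\begin{equation}
W=fZ\Big(\overline\Phi\Phi+\sum_i\overline S_iS_i\Big)+\lambda H_uL_m\overline S_1 ,\qquad L_m\subset\overline\Phi .
\end{equation}
Thus $N=4$, $n_f=12$ and $b=0$. The MSSM gauge couplings unify at $g^2\simeq1.0$. Since $b=0$, we keep the two--loop term in the hidden beta function. The RGE are (Appendix A3)
\begin{align}
x'&=x\,(7x-k),\qquad k=\tfrac{15}{2}z+G_L-3y,\nonumber\\
y'&=y\,(4x+6y-G),\nonumber\\
z'&=\frac{z^2}{16\pi^2}\,(90z+G_h-4x),\qquad G_h=16g_3^2+6g_2^2+2g_1^2 .
\label{su4}
\end{align}
The hidden coupling sets the size of $A_t$. We choose $z_0=1.2$, so that Eq.~(\ref{d2N}) reads
\begin{equation}
\frac{\delta_2}{a^2}=\frac74-\frac{10.395}{a}.
\label{ratio}
\end{equation}

\medskip\noindent
{\bf Result 2.} {\it Solve Eq.~(\ref{su4}) with the inputs (\ref{inputs}) and $z_0=1.2$.
\begin{enumerate}
\item[(i)] If $a\leq16/3$, then $\lambda^2<1.475$, $y_t^2<2$ and $g_h^2<1.85$ up to $M_X$.
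\item[(ii)] If there is no Landau pole below $M_X$, then $a<5.9$.
\item[(iii)] If in addition $\lambda(M_X)\geq1$, then $a>5.2$, and hence
\begin{equation}
-\frac14<\frac{\delta_2}{a^2}<0 .
\label{window}
\end{equation}
\end{enumerate}}
\medskip

We first bound $z$. Its equation can be written as
$$(z^{-2})'=-\frac{1}{8\pi^2}\left[90+\frac{G_h-4x}{z}\right],$$
and $15.6<G_h<24.7$ between $M$ and $M_X$. The bracket is below $110.6$ whenever $z\geq1.2$. Therefore
\begin{equation}
z\leq z_+=1.2\,(1-2.02\tau)^{-1/2}<1.85 .
\end{equation}
As long as $x\leq1.475$, the bracket exceeds $95.2$, and
\begin{equation}
z\geq z_-=1.2\,(1-1.73\tau)^{-1/2}.
\end{equation}

Next, let $\hat y$ solve the equation for $y$ with $x$ frozen at $1.475$:
\begin{equation}
\hat y=\frac{y_0P}{R},\qquad P=e^{5.9\tau-\int_0^\tau G},\qquad R=1-6y_0\int_0^\tau P\,d\tau' .
\end{equation}
Then $y\leq\hat y$ as long as $x\leq1.475$, and $y\geq\hat y$ as long as $x\geq1.475$. Define $k_\pm=\frac{15}{2}z_\pm+G_L-3\hat y$. Because $\int_0^\tau3\hat y=-\frac12\ln R$, their integrals are
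\begin{equation}
K_\pm=\int_0^\tau\Big(\frac{15}{2}z_\pm+G_L\Big)d\tau'+\frac12\ln R .
\end{equation}
Put $I_\pm=\int_0^\tau e^{-K_\pm}d\tau'$. These functions are listed in Table 2.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
$\tau/T$&0&1/4&1/2&3/4&1\\\hline
$\int G$&0&0.4245&0.8914&1.4155&2.0271\\
$\int G_L$&0&0.1082&0.2381&0.4010&0.6207\\
$R$&1&0.7793&0.5635&0.3627&0.1883\\
$\hat y$&0.514&0.657&0.869&1.219&1.942\\\hline
$e^{-K_-}$&1&0.5230&0.2646&0.1291&0.0611\\
$7I_-$&0&0.369&0.560&0.655&0.700\\
$x_{\rm up}$&1.333&1.37&1.39&1.35&1.22\\\hline
$e^{-K_+}$&1&0.5210&0.2598&0.1229&0.0547\\
$7I_+$&0&0.369&0.558&0.650&0.692\\
$x_{\rm low}$&1.475&1.69&2.16&4.3&past the pole\\\hline
\end{tabular}
\caption{Comparison functions. The first two rows are in closed form (Appendix A2). $R$ and $I_\pm$ use five--point polynomial quadrature on the nodes shown. The error in $7I_\pm$ is of order $10^{-3}$ or less, well inside the margins used in the text.}
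\end{table}

For (i), let $x_0\leq4/3$. As long as $x\leq1.475$ we have $k\geq k_-$, so Eq.~(\ref{bern}) gives
\begin{equation}
x\leq\frac{e^{-K_-}}{1/x_0-7I_-}\leq x_{\rm up}\equiv\frac{e^{-K_-}}{3/4-7I_-}.
\label{xup}
\end{equation}
The function $x_{\rm up}$ peaks at $1.39$. Thus $x$ never reaches $1.475$, and the bounds on $x$, $y$ and $z$ hold up to $M_X$.

For (ii), let $x_0\geq1.475$. As long as $x\geq1.475$ we have $k\leq k_+$, so
\begin{equation}
x\geq x_{\rm low}\equiv\frac{e^{-K_+}}{1/1.475-7I_+}.
\end{equation}
This function increases, because $7x_{\rm low}>k_+$. Indeed $k_+<10.1<7\times1.475$ on the first half of the interval, and $k_+<11.8<7\times2.16$ on the second. The condition $x\geq1.475$ therefore persists. Since $7I_+(T)=0.692$ exceeds $1/1.475=0.678$, there is a pole below $M_X$.

For (iii), there is nothing to prove if $x_0>4/3$. Otherwise Eq.~(\ref{xup}) at $\tau=T$ gives
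\begin{equation}
\frac1{x_0}\leq0.700+\frac{0.061}{x_X}.
\end{equation}
For $x_X\geq1$ the right side is below $1/1.3=0.769$, so $a>5.2$. Eq.~(\ref{ratio}) then gives Eq.~(\ref{window}). Such solutions exist, because $x_X$ depends continuously on $x_0$ and grows without bound as the pole comes down to $M_X$. This establishes Result 2.

We now set $\Lambda=2\times10^5$ GeV, so that $\ell=1.27$ TeV and $\delta_1=-0.23\,a$. Insert Eq.~(\ref{ratio}) into Eq.~(\ref{low}). As $a$ goes from $5.2$ to $5.9$, $\tilde m_{Q_3}^2$ falls from $9.23$ to $8.34$ and $\tilde m_{t^c}^2$ falls from $3.97$ to $2.28$. Over this range $6.1<r_*^2<6.72$, and
\begin{equation}
-10.9<m_{H_u}^2/\ell^2<-6.2,\qquad 2.14<r<2.78,\qquad \eta>0.90 .
\end{equation}
Radiative EWSB and nearly maximal mixing thus hold for every perturbative solution with $\lambda(M_X)\geq1$.

Table 3 shows the spectrum at $a=16/3$, which is perturbative by part (i). At this point $\delta_2/a^2=-0.20$ and, for $\tan\beta=15$ and $\mu>0$, $r=2.33$ and $\eta=0.98$. The squark and slepton squared masses are positive at both $M$ and $Q$. The usual condition against a color breaking minimum, $A_t^2<3(\tilde m_{Q_3}^2+\tilde m_{t^c}^2+m_{H_u}^2+\mu^2)$, reads $29<38$ in units of $\ell^2$.

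\begin{table}[h]
\centering
\begin{tabular}{|c|c||c|c||c|c|}\hline
$M_1$&1.11&$\tilde m_{Q_3}$&3.81&$\tilde m_{Q_{1,2}}$&4.62\\
$M_2$&2.03&$\tilde m_{t^c}$&2.42&$\tilde m_{u^c,d^c}$&4.4\\
$M_3$&5.07&$M_S$&3.04&$\tilde m_L$&1.50\\
$\mu$&4.0&$A_t$&$-6.82$&$\tilde m_{e^c}$&0.73\\\hline
\end{tabular}
\caption{Running parameters at $Q=3$ TeV, in TeV, for $a=16/3$ and $g_h^2(M)=1.2$.}
\end{table}

Below $M$ the visible sector is the MSSM, so $m_h$ takes its MSSM value at nearly maximal mixing. Resummed calculations reach 125 GeV in this regime for $M_S$ of roughly 2--3 TeV, and somewhat more when $A_tM_3<0$, as it is here \cite{BGSS,review}. This guided our choice of $\Lambda$. We have not computed $m_h$ to GeV accuracy. The gravitino mass is $\Lambda M/(\sqrt3fM_{\rm Pl})=0.14\,{\rm keV}/f$. It is $0.7$ keV for $f=0.2$, a value that would change $k$ by only 1\%.

Eq.~(\ref{window}) can be compared with the other weakly coupled MFV options at the same $M$.
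\begin{itemize}
\item With $g_h=0$ and $a=16/3$, Eq.~(\ref{d2N}) gives $\delta_2/a^2=+1.49$. There is no EWSB, and $\lambda$ has a Landau pole near $10^{10}$ GeV.
\item The tree--level MFV model of Ref.~\cite{BEKS} has $\delta m_{H_u}^2=-A_t^2\tan^2\theta$ with $|y_t|=|\lambda_u|\sin\theta$. The coupling $\lambda_u^2$ runs like $y$ with $a=0$, so perturbativity up to $M_X$ requires $\lambda_u^2<1/(2J)$. Table 1 then gives $|\delta m_{H_u}^2|>0.58\,A_t^2$ for any $N\leq6$.
\end{itemize}
In the spectrum of Table 3, the two--loop threshold contributes $-4.9\,\ell^2$ to $m_{H_u}^2(Q)$. The terms of Eq.~(\ref{low}) that do not involve $\delta$ contribute $-4.1\,\ell^2$. The threshold has thus been brought down to the size of the ordinary MSSM running. For $g_h=0$ it would be nine times that size.

\section{Flavor violation in the $SU(4)$ model}

No quark or lepton couples to the messengers, and the phase of $\lambda$ can be absorbed into $\overline S_1$ and $S_1$. The new soft terms for three families are
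\begin{equation}
\delta\tilde m_Q^2=-a\ell^2\,Y_u^\dagger Y_u,\qquad
\delta\tilde m_{u^c}^2=-2a\ell^2\,Y_uY_u^\dagger,\qquad
\delta\tilde A_u=-a\ell\,Y_u .
\end{equation}
The model is therefore MFV for any Yukawa matrices. At this order there is no flavor violation among the sleptons or the right--handed down squarks. In the $10+\overline{10}$ model of Ref.~\cite{AB}, both are present and must be suppressed by flavor charges.

The left--handed down squarks have mass insertions
\begin{equation}
|(\delta^d_{ij})_{LL}|\simeq\frac{\tilde m^2_{Q_1}-\tilde m^2_{Q_3}}{\tilde m^2_{Q_1}}\,|V_{ti}V_{tj}|=0.32\,|V_{ti}V_{tj}| .
\end{equation}
These are about $1\times10^{-4}$, $3\times10^{-3}$ and $1\times10^{-2}$ for $ij=12$, $13$ and $23$. The corresponding meson mixing limits quoted in Ref.~\cite{AB}, for much lighter squarks, are $0.0052$, $0.238$ and $1.19$.

\section{Conclusion}

The $A_t^2$ contribution to $m_{H_u}^2$ in Higgs--messenger models is part of the beta function of the messenger Yukawa coupling. A hidden gauge force with a vanishing one--loop beta function drives that beta function toward zero, and so removes both the $A_t^2$ term and the Landau pole. In the $SU(4)$ model this gives nearly maximal stop mixing and radiative EWSB at $M=3\times10^6$ GeV, with MFV and perturbative unification. The two--loop threshold stays between $-A_t^2/4$ and zero for every perturbative solution with $\lambda(M_X)\geq1$. Without a hidden force, perturbative Higgs--messenger couplings of the kind treated in Sec.~3.1 cannot give maximal mixing at this scale.

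These results have limits. The insensitivity is to the coupling at $M_X$, and the tuning that comes with multi--TeV stops remains, as the value of $\mu$ in Table 3 shows. The sub--TeV spectra of Ref.~\cite{AB} are not recovered, since present calculations of $m_h$ require heavier stops. The numerical bounds refer to the stated inputs and loop order. The next order is governed by $7\lambda^2/16\pi^2\simeq0.06$, and we have not computed it. We have not explained $\mu$ or $B\mu$. Finally, we have not studied the cosmology of the messengers, of the gravitino, or of the hidden gauge theory, which confines at tens of TeV.

\section*{Appendix A}

\subsection*{A1. RGE below the messenger scale}

Let $c_a=(\frac{13}{15},3,\frac{16}{3})$, $b_a=(\frac{33}{5},1,-3)$ and $\Sigma=\tilde m_{Q_3}^2+\tilde m_{t^c}^2+m_{H_u}^2$. We set $\ell=1$, so that $M_a=Ng_a^2$. The one--loop equations are \cite{MV}
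\begin{align}
(g_a^2)'&=b_ag_a^4,\qquad y'=y(6y-G),\qquad A_t'=6yA_t+\sum_ac_ag_a^2M_a,\nonumber\\
(m_i^2)'&=d_i\,y\,(\Sigma+A_t^2)-4\sum_aC_a(i)g_a^2M_a^2+\tfrac35Y_ig_1^2{\cal S},
\end{align}
with $d_i=(1,2,3)$ for $(Q_3,t^c,H_u)$. The hypercharge trace ${\cal S}$ scales as $g_1^2$ and equals $\delta+3y_0a$ at $M$.

For $\tau<0$ let $E=\exp\int_\tau^0G$ and $\Pi=1+6y_0\int_\tau^0E$. Then $y=y_0E/\Pi$ \cite{IL}. Define
\begin{align}
A_g&=N\sum_a\frac{c_a}{b_a}\left[g_a^2(M)-g_a^2\right],&
\Delta_i&=2N^2\sum_a\frac{C_a(i)}{b_a}\left[g_a^4(M)-g_a^4\right],\nonumber\\
\bar A&=a+A_g,& \bar\Sigma&=\Sigma(M)+\sum_i\Delta_i ,
\end{align}
and the weighted integral $\langle F\rangle=(6y_0/\Pi)\int_\tau^0EF$. It obeys $\langle F\rangle'=-6y(F-\langle F\rangle)$, from which one checks that the solution is
\begin{align}
|A_t|&=\bar A-\langle\bar A\rangle,\nonumber\\
m_i^2&=m_i^2(M)+\Delta_i-\frac{d_i}{6}\left[\langle\bar\Sigma+\bar A^2\rangle-\langle\bar A\rangle^2\right]
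-\frac{Y_i}{11}\Big[1-\frac{g_1^2}{g_1^2(M)}\Big]{\cal S}(M).
\end{align}
At $Q$, where $\tau=-0.0875$, we have $A_g=0.4173N$ and $\Delta_i=(0.3490,\,0.3324,\,0.0184)N^2$. Simpson's rule gives
\begin{equation}
\langle1\rangle=0.2618,\quad \langle A_g\rangle=0.0560N,\quad
\langle A_g^2\rangle=0.0160N^2,\quad \Big\langle\sum_i\Delta_i\Big\rangle=0.0901N^2 .
\end{equation}
The gauge mediated squared masses at $M$ are $(1.933,\,1.707,\,0.277)N$. Substituting these values gives Eq.~(\ref{low}).

\subsection*{A2. RGE without a hidden force}

Above $M$ the gauge coefficients are $b_a^+=b_a+N$. The integrals of $G$ and $G_L$ follow from
\begin{equation}
\int_0^\tau g_a^2\,d\tau'=-\frac{1}{b_a^+}\ln\left[1-b_a^+g_a^2(M)\,\tau\right].
\end{equation}
A singular value $\lambda_j$ contributes $\lambda_j^2$ to $\Gamma$ of its messenger doublet and $2\lambda_j^2$ to $\Gamma$ of its weak singlet. Therefore
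\begin{equation}
a'=\sum_j\lambda_j^2\,(a+3y+3\lambda_j^2-G_j).
\end{equation}
For the four couplings of Sec.~3.1, in order, $G_j$ equals $G$, $G-\frac25g_1^2$, $G_L$ and $3g_2^2+\frac95g_1^2$. None of these exceeds $G$ for $N\leq6$, which gives Eq.~(\ref{ineq}).

Take equality in Eq.~(\ref{ineq}), and put $u=a/n$, ${\cal E}=\exp\int_0^\tau(a+3y-G)$ and $s=3\int_0^\tau{\cal E}$. Then $({\cal E}/u)'=({\cal E}/y)'=-3{\cal E}$, so
\begin{equation}
u=\frac{u_0{\cal E}}{1-su_0},\qquad y=\frac{y_0{\cal E}}{1-sy_0}.
\end{equation}
Inserting these into the definition of ${\cal E}$ gives ${\cal E}=e^{-\int G}(1-su_0)^{-n/3}(1-sy_0)^{-1}$. Since $s'=3{\cal E}$,
\begin{equation}
\int_0^s(1-s'u_0)^{n/3}(1-s'y_0)\,ds'=3\int_0^\tau e^{-\int G}d\tau' ,
\end{equation}
where $s'$ is now an integration variable. For $u_0\geq y_0$ the pole lies at $s=1/u_0$. Requiring that it not be reached by $\tau=T$ gives Eq.~(\ref{pole}).

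\subsection*{A3. RGE for the $SU(4)$ model}

The anomalous dimensions that enter $x'$ are
\begin{equation}
\Gamma_{H_u}=4x+3y-\tfrac12G_L,\quad
\Gamma_{L_m}=x-\tfrac{15}{4}z-\tfrac12G_L,\quad
\Gamma_{\overline S_1}=2x-\tfrac{15}{4}z .
\end{equation}
Their sum is $x'/x$. The equation for $y$ differs from that of the MSSM only by the term $4x$ in $\Gamma_{H_u}$.

When $b=0$, the two--loop gauge beta function \cite{MV} reduces to
$$z'=-\frac{z^2}{8\pi^2}\sum_iT_i\Gamma_i ,$$
where $T_i$ is the $SU(4)$ index and $\sum_iT_i=12$. In $-2\sum_iT_i\Gamma_i$ the hidden gauge terms give $90z$. The Standard Model gauge terms of the three triplet and two doublet flavors give $G_h$. The Yukawa terms of $L_m$ and $\overline S_1$ give $-2x$ each. This is Eq.~(\ref{su4}).

\section*{Appendix B}

We obtain the soft terms by analytic continuation into superspace \cite{GR,CP}. The wave functions obey $(\ln Z_i)'=-\Gamma_i$. With the messenger threshold at $\tau_Z$,
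\begin{equation}
\ln Z_i(\tau)=\int_{\tau_Z}^T\Gamma_i^+\,d\tau'+\int_\tau^{\tau_Z}\Gamma_i^-\,d\tau' ,
\end{equation}
where $\pm$ denote the theories above and below the threshold. A low--energy squared coupling $w$ depends on $\tau_Z$ through $\partial w/\partial\tau_Z=\Delta w'$ at $\tau=\tau_Z$. Here $\Delta$ denotes the value above the threshold minus the value below. At $\tau=\tau_Z$, therefore,
\begin{equation}
\frac{\partial\ln Z_i}{\partial\tau_Z}=-\Delta\Gamma_i,\qquad
\frac{\partial^2\ln Z_i}{\partial\tau_Z^2}=-(\Delta\Gamma_i)'+\sum_w\Delta w'\,\frac{\partial\Gamma_i^-}{\partial w},
\end{equation}
with $(\Delta\Gamma_i)'$ taken along the upper flow. The spurion gives $\tau_Z=(\theta^2+\bar\theta^2)\ell$, so
\begin{equation}
A_t=-\ell\sum_{i=Q_3,t^c,H_u}\Delta\Gamma_i,\qquad
m_i^2=\ell^2\Big[(\Delta\Gamma_i)'-\sum_w\Delta w'\,\frac{\partial\Gamma_i^-}{\partial w}\Big].
\end{equation}

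For $w=g_a^2$ we have $\Delta w'=Ng_a^4$ and $\partial\Gamma_i^-/\partial w=-2C_a(i)$, which reproduces the scalar masses of Eq.~(\ref{gm}). For $w=y$ we have $\Delta w'=y_0a$ and $\partial\Gamma_i^-/\partial w=d_i$. Among the MSSM fields only $H_u$ has a jump in its anomalous dimension, $\Delta\Gamma_{H_u}=a$. Eqs.~(\ref{soft}) and (\ref{d2}) follow, and they agree with Refs.~\cite{Kang,CKSZ,ES}. Replacing $y$ by the matrices $Y_u^\dagger Y_u$ and $Y_uY_u^\dagger$ gives the terms used in Sec.~4.

\end{document}
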